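\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\title{\bf Degenerating K\"ahler and Hermitian metrics and spectral convergence for $(m,q)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $g_s$ be a bounded degenerating family of Hermitian metrics on a compact complex manifold of dimension $m$. Bei proved spectral convergence of the Hodge--Kodaira Laplacian on $(m,0)$-forms, assuming a parabolicity condition and that $g_s$ dominates its limit. For K\"ahler families, and families uniformly quasi-isometric to them, we prove it on $(m,q)$-forms for every $q$ and without these two assumptions. We obtain the optimal uniform bound $\lambda_k\geq ck^{1/m}$ and, for K\"ahler metrics, a linear rate of convergence. We also prove convergence in all these degrees for resolutions of compact Hermitian complex spaces with arbitrary singularities. Examples show that Bei's hypotheses alone do not suffice for any $q\geq1$ when $m\geq2$, and that convergence can fail in each bidegree in the interior of the Hodge diamond.
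\end{abstract}

\tableofcontents

\section*{Introduction}
A singular variety can be approximated by smooth manifolds by shrinking the exceptional set of a resolution. One would like to know whether eigenvalues, eigenforms and heat operators then converge to those of the singular space. Bei \cite{Bei19} proved that they do for sections of the canonical bundle, using the theory of Kuwae and Shioya \cite{KS}. Here we treat the whole Dolbeault complex of that bundle.

Let $M$ be a compact connected complex manifold of dimension $m$, with a fixed Hermitian metric $\kappa$ and a Hermitian holomorphic vector bundle $E$. We identify metrics with their $(1,1)$-forms. A \emph{degenerating family} is a family of Hermitian metrics $g_s$ on $M$, $s\in(0,1]$, such that
\begin{enumerate}
\item $g_s\leq\nu\kappa$ for some constant $\nu$;
\item $g_s\to h$ almost everywhere as $s\to0$, where $h$ is a smooth Hermitian metric on an open set $A\subset M$ of full measure.
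\end{enumerate}
Let $L^2(h)$ be the space of $E$-valued $(m,\bullet)$-forms that are square integrable for $h$. Let $\db_h$ be the operator $\db$, taken in the sense of currents on $M$, with domain $\{u\in L^2(h):\db u\in L^2(h)\}$, and let $\Delta_h$ be its Laplacian. If $(A,\kappa)$ is parabolic, then $\db_h$ is the maximal extension on $A$ and $\Delta_h$ is the absolute Laplacian used in \cite{Bei19}. We identify the spaces $L^2(g_s)$ and $L^2(h)$ by the pointwise isometries \eqref{U}, which are the identity on $(m,0)$-forms. For a given $q$, we write $\lambda_1\leq\lambda_2\leq\dots$ for the \emph{positive} eigenvalues on $(m,q)$-forms.

We say that $g_s$ \emph{converges spectrally} if $\db_h$ has closed range and compact Green operator and if, for every $q$, the Green operators of $\db$ and the projections onto harmonic $(m,q)$-forms converge in operator norm as $s\to0$. The main theorem of \cite{Bei19} concerns $q=0$, and assumes that $A$ is parabolic and that $h\leq\nu g_s$. Its proof uses the fact that the $L^2$ norm of an $(m,0)$-form does not depend on the metric. The question we address is: which families converge spectrally in all degrees?

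\begin{teo}\label{main}
Let $\kappa$ be K\"ahler and let $E$ be Nakano semipositive, for instance trivial. Let $g_s$ be a degenerating family that is K\"ahler, or uniformly quasi-isometric to a degenerating family of K\"ahler metrics. Then $g_s$ converges spectrally, and the following hold for $0\leq q\leq m$.
\begin{enumerate}
\item $\Delta_h$ has discrete spectrum, its kernel is isomorphic to $H^{m,q}(M,E)$, and $\lambda_k(g_s)\to\lambda_k(h)$ for all $k$. Along any sequence $s_n\to0$, ordered orthonormal eigenbases subconverge, term by term, to an orthonormal eigenbasis of $\Delta_h$.
\item There is $c>0$ such that $\lambda_k(g_s)\geq ck^{1/m}$ for all $k$ and all small $s$.
\item For every $t_0>0$ we have $\sup_{t\geq t_0}\Tr|e^{-t\Delta_{g_s}}-e^{-t\Delta_h}|\to0$ as $s\to0$.
\end{enumerate}
\end{teo}

Neither parabolicity nor a lower bound for $g_s$ is assumed. The exponent $1/m$ is optimal by Weyl's law. Our second result gives a rate, and it allows metrics with no pointwise upper bound. We put $\osc\phi=\sup\phi-\inf\phi$, and $\|\eta\|_\infty$ is the least $\delta$ with $-\delta\kappa\leq\eta\leq\delta\kappa$.

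\begin{teo}\label{rate}
Let $\kappa$ be K\"ahler, let $E$ be Nakano semipositive, and let $0\leq q\leq m$.
\begin{enumerate}
\item For any two K\"ahler metrics $\omega$ and $\omega'=\omega+\ddb\phi$ and every $k$,
$$\left|\frac1{\lambda_k(\omega')}-\frac1{\lambda_k(\omega)}\right|\leq2\osc\phi .$$
\item Let $h\geq0$ be a smooth closed $(1,1)$-form on $M$ that is positive almost everywhere. There is a constant $C$ such that, for every $k$ and every K\"ahler metric $g=h+\eta+\ddb\phi$ with $\eta,\phi$ smooth, $h+\eta\geq0$ and $\|\eta\|_\infty\leq1/C$,
$$\left|\frac1{\lambda_k(g)}-\frac1{\lambda_k(h)}\right|\leq2\osc\phi+C\|\eta\|_\infty\log(k+1).$$
\end{enumerate}
\end{teo}

In particular $\lambda_k(h+s\kappa)=\lambda_k(h)+O(s)$. Rescaling the metric shows that linear dependence on $\eta$ is the best possible. We do not know whether the factor $\log(k+1)$ is needed. The third result has no K\"ahler assumption.

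\begin{teo}\label{spaces}
Let $(X,h_X)$ be a compact irreducible Hermitian complex space, and let $\pi:M\to X$ be a resolution obtained by finitely many blow-ups. Let $h=\pi^*h_X$, and let $E$ be the pull-back of a holomorphic vector bundle on $X$ with a smooth Hermitian metric. Then, for every Hermitian metric $g$ on $M$, all the conclusions of Th.~\ref{main} hold for $g_s=h+sg$. In particular the absolute Laplacian on $(m,q)$-forms on $\mathrm{reg}(X)$ has discrete spectrum for every $q$, with $\lambda_k\geq ck^{1/m}$.
\end{teo}

Let us compare these statements with earlier work. On a singular space, the $L^2$ cohomology in bidegree $(m,q)$ was computed by Pardon and Stern \cite{PS} and Ruppenthal \cite{Rup}. To our knowledge, discreteness of the spectrum was known for $q=0$ \cite{Bei18}, in the scalar case, which goes back to Li and Tian \cite{LT}, for isolated singularities \cite{OR}, and for surfaces; see the account in \cite{Bei23}. In \cite{Bei23} Bei proves convergence of Green operators in higher degree when the metrics on the source and on the target of $\db$ degenerate one after the other. He leaves open the case where they degenerate together, and points out that it is the missing step for extending his $K$-homology identity to non-isolated singularities. Th.~\ref{spaces} proves that convergence for $h+sg$.

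For the Laplacian on functions, uniform eigenvalue bounds and spectral convergence results are known for K\"ahler metrics under integral bounds on the volume form \cite{GPSS,ZZ,GSS}. Those bounds are weaker than $g_s\leq\nu\kappa$, but the results concern only the scalar case, which corresponds to $q=m$. For $m=1$ and trivial $E$, Th.~\ref{rate}(1) is due to Liu \cite{Liu}, with the same constant; his proof uses conformal invariance. Our proof uses a first variation formula whose scalar case is due to Apostolov, Jakobson and Kokarev \cite{AJK}.

Section 1 collects this formula and a Bochner--Kodaira identity. Section 2 reduces spectral convergence to two conditions. Section 3 contains the main estimates and the proofs of Th.~\ref{main} and Th.~\ref{rate}. The central point is that the minimal solution of a $\db$-equation changes little when $\omega$ is replaced by $\omega+t\kappa$, uniformly in $\omega$. Section 4 contains the proof of Th.~\ref{spaces} and two examples.

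The examples explain the scope of the theorems. By Prop.~\ref{counter}, a family satisfying all the assumptions of \cite{Bei19} can fail to converge in any prescribed degree $q\geq1$, so some further hypothesis is necessary. For K\"ahler metrics and trivial $E$ the spectra in bidegrees $(m,q)$, $(q,m)$, $(m-q,0)$ and $(0,m-q)$ coincide, so we obtain convergence of eigenvalues on the whole boundary of the Hodge diamond. By Prop.~\ref{interior}, no other bidegree can be added.

\section{Background material}
Unless stated otherwise, forms are $E$-valued of bidegree $(m,q)$, and $q$ is called their degree. We put $\dvol_\omega=\omega^m/m!$ and write $|W|$ for the $\kappa$-volume of a set $W$. When a metric $\omega$ is fixed, unlabelled norms, adjoints and integrals refer to it, and $Q(v)=\|\db v\|^2+\|\db^*v\|^2$.

At a point, write $\kappa=i\sum dz_j\wedge d\bar z_j$, $\omega=i\sum a_jdz_j\wedge d\bar z_j$ and $v=\sum v_I\,dz\wedge d\bar z_I$. Put
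\begin{equation}\label{U}
U_\omega v=\sum_I\Big(\prod_{j\in I}a_j\Big)^{-1/2}v_I\,dz\wedge d\bar z_I,\qquad\text{so that}\quad |v|_\omega^2\dvol_\omega=|U_\omega v|^2_\kappa\dvol_\kappa .
\end{equation}
This density decreases when $\omega$ increases. In particular $L^2(h)\subset L^2(\kappa)$ continuously, so $\db_h$ is closed. It is densely defined because $A$ has full measure. Suppose that $A$ is parabolic, that is, there are Lipschitz functions $0\leq\chi_n\leq1$ with compact support in $A$ such that $\chi_n\to1$ a.e.\ and $\|d\chi_n\|_{L^2(\kappa)}\to0$. Multiplying test forms by $\chi_n$ shows that an equation $\db u=f$ on $A$ with $u,f\in L^2(\kappa)$ holds on $M$. So in that case $\db_h$ is the maximal extension on $A$.

The Hodge star $\gamma=*v$ has bidegree $(p,0)$ with $p=m-q$. Using the metric of $E$ in the product, we have
\begin{equation}\label{star}
|v|^2_\omega\dvol_\omega=|\gamma|_\omega^2\dvol_\omega=i^{p^2}\gamma\wedge\bar\gamma\wedge\omega^q/q! .
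\end{equation}
For fixed $\gamma$ the last expression increases with $\omega$.

For a real $(1,1)$-form $\theta$ put $T_\omega(\theta,v)=\int\langle\theta\wedge\Lambda_\omega v,v\rangle$. If $v$ is smooth, $\theta$ may also be a current. In an $\omega$-orthonormal frame in which $\theta$ is diagonal with eigenvalues $\theta_j$, the integrand is $\sum_I\sum_{j\in I}\theta_j|v_I|^2$. It is nonnegative if $\theta\geq0$, and it equals $q|v|^2$ if $\theta=\omega$. If $\theta=i\partial\phi\wedge\db\phi$ with $\phi$ real, it equals $|\iota_\phi v|^2$, where $\iota_\phi$ is the adjoint of $\db\phi\wedge\cdot$. By \eqref{U},
\begin{equation}\label{dnorm}
\frac d{dt}\Big|_{t=0}\|v\|^2_{\omega+t\theta}=-T_\omega(\theta,v).
\end{equation}

Let $g$ be a metric on $M$ or the limit of a degenerating family. Let $\cZ(g)\subset L^2(g)$ be the space of $\db$-closed forms, and let $\cB(g)\subset\cZ(g)$ consist of those whose Dolbeault class on $M$ vanishes. Both subspaces are closed, and $\cH(g)=\cZ(g)\ominus\cB(g)$ injects into $H^{m,\bullet}(M,E)$. A superscript indicates the degree. Suppose that $\im\db_g=\cB(g)$, as is the case for metrics on $M$. Then $\cH(g)=\ker\Delta_g$. The \emph{Green operator} $S_g$ vanishes on $\cB(g)^\perp$ and sends $f\in\cB(g)$ to the solution of $\db u=f$ of least norm.

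Fix a nonempty set $J\subset\{1,\dots,m\}$. From now on $\lambda_k(g)$ denotes the $k$-th eigenvalue of $\Delta_g$ on $\bigoplus_{j\in J}\cB^j(g)$, and $\mu_k=1/\lambda_k$. Our estimates hold for every $J$. The choice $J=\{q,q+1\}\cap\{1,\dots,m\}$ gives the positive eigenvalues in degree $q$. The $\mu_k$ are the max-min values of $\|S_gf\|_g^2/\|f\|_g^2$, so they change by a bounded factor under a quasi-isometry. An \emph{eigenpair} with eigenvalue $\lambda>0$ is a pair $(u,f)$ of forms of norm one and of consecutive degrees such that $\db u=\sqrt\lambda f$ and $\db^*f=\sqrt\lambda u$.

\begin{lemma}\label{variation}
Let $\omega_t$ be a path of metrics on $M$ that is $C^1$ for the uniform norm. Then $\mu_k(\omega_t)$ is locally Lipschitz. For almost every $t$ there are eigenpairs $(u_k,f_k)$ with eigenvalues $\lambda_k(\omega_t)$, with $\{u_k\}$ and $\{f_k\}$ orthonormal, such that
$$\dot\mu_k=\mu_k\big(T_{\omega_t}(\dot\omega_t,f_k)-T_{\omega_t}(\dot\omega_t,u_k)\big).$$
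\end{lemma}
\begin{proof}
On the fixed space $\bigoplus_{j\in J}\cB^j(\kappa)$ consider the forms $a_t(f)=\|f\|^2_{\omega_t}$ and $b_t(f)=\|S_{\omega_t}f\|_{\omega_t}^2$. The $\omega_t$-orthogonal projection $P_t$ onto the fixed closed subspace $\cZ(\kappa)$ is $C^1$ in norm, and $S_{\omega_t}f=(1-P_t)S_\kappa f$. The $t$-derivative of $S_{\omega_t}f$ is closed, hence orthogonal to $S_{\omega_t}f$. So \eqref{dnorm} gives $\dot a_t(f)=-T_{\omega_t}(\dot\omega_t,f)$ and $\dot b_t(f)=-T_{\omega_t}(\dot\omega_t,S_{\omega_t}f)$.

The Lipschitz property follows from the max-min principle. By first order perturbation theory \cite[Ch.~II, \S5]{Kato}, applied in each degree, the right derivatives of the $\mu_k$ are the numbers $\dot b_t(f_k)-\mu_k\dot a_t(f_k)$ for a suitable orthonormal eigenbasis. Finally $S_{\omega_t}f_k=\sqrt{\mu_k}\,u_k$.
\end{proof}

In the K\"ahler case the next identity is the $\partial\db$-Bochner--Kodaira formula of Siu \cite{Siu}, in the form used by Berndtsson \cite{Ber}.

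\begin{lemma}\label{BK}
Suppose that $|d\omega|_\omega,|\partial\db\omega|_\omega\leq\nu$ and that $i\Theta_E+\nu\omega\otimes\mathrm{Id}$ is Nakano semipositive. For each smooth $v$ there is a smooth real function $\cE(v)$ such that
\begin{equation}\label{E}
\int\cE(v)=Q(v),\qquad \cE(v)\geq\tfrac12|\db{*v}|^2-C(m,\nu)|v|^2,
\end{equation}
and, for every real $\phi\in L^1$,
\begin{equation}\label{id}
T_\omega(\ddb\phi,v)=\int\phi\,\big(\cE(v)-|\db v|^2+|\db^*v|^2-2\,\mathrm{Re}\langle\db\,\db^*v,v\rangle\big).
\end{equation}
If $\omega$ is K\"ahler and $E$ is Nakano semipositive, then $\cE(v)\geq0$.
\end{lemma}
\begin{proof}
On $(m,q)$-forms, the Bochner--Kodaira--Nakano identity \cite[Ch.~VII, Th.~1.4]{Dem} says that $Q(v)=\int\cE(v)$, where
$$\cE(v)=|-{*\db{*v}}+\tau^*v|^2+\langle i\Theta_E\wedge\Lambda v,v\rangle+\langle\mathcal Tv,v\rangle,$$
$\tau=[\Lambda,\partial\omega]$ and $\mathcal T=[\Lambda,[\Lambda,\frac i2\partial\db\omega]]-[\partial\omega,(\partial\omega)^*]$. This gives \eqref{E} and the last assertion.

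It suffices to prove \eqref{id} for smooth $\phi$. Multiply the metric of $E$ by $e^{-\epsilon\phi}$. The same identity becomes
$$\int\big(|\db v|^2+|\db^*v+\epsilon\iota_\phi v|^2\big)e^{-\epsilon\phi}=\int\big(\cE(v)+\epsilon\langle\ddb\phi\wedge\Lambda v,v\rangle\big)e^{-\epsilon\phi}.$$
Differentiate at $\epsilon=0$ and use $\iota_\phi v=\phi\,\db^*v-\db^*(\phi v)$.
\end{proof}

For an eigenpair, \eqref{id} reads
\begin{equation}\label{pair}
\begin{aligned}
T_\omega(\ddb\phi,u)&=\int\phi\,\big(\cE(u)-\lambda|f|^2\big),\\
T_\omega(\ddb\phi,f)&=\int\phi\,\big(\cE(f)+\lambda|u|^2-2\lambda|f|^2\big).
\end{aligned}
\end{equation}
Suppose that $\omega$ is K\"ahler and $E$ is Nakano semipositive. Then $\cE(f)+\lambda|u|^2$ and $\cE(u)+\lambda|f|^2$ are nonnegative, and each has integral $2\lambda$. Subtracting the two equations gives
\begin{equation}\label{osc}
\lambda^{-1}\big|T_\omega(\ddb\phi,f)-T_\omega(\ddb\phi,u)\big|\leq2\osc\phi .
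\end{equation}

Finally, let $\psi\leq0$ be quasi-plurisubharmonic, with $\ddb\psi\geq\theta$ and $\theta$ smooth. Then $\psi\in W^{1,1}$. If $\chi$ is smooth, bounded, increasing and convex on $(-\infty,0]$, local convolution and Fatou's lemma give the inequality of currents
\begin{equation}\label{chain}
\ddb\chi(\psi)\geq\chi'(\psi)\,\theta+\chi''(\psi)\,i\partial\psi\wedge\db\psi .
\end{equation}

\section{Functional analytic prerequisites}
Let $g_n\to h$ be a degenerating sequence. We say that $v_n\in L^2(g_n)$ converges strongly (weakly) to $v\in L^2(h)$ if $U_{g_n}v_n\to U_hv$ strongly (weakly) in $L^2(\kappa)$. Precompactness and convergence of operators are understood in the same way. This is a concrete case of the framework of \cite{KS}.

The operators $U_{g_n}^{-1}$ are self-adjoint, uniformly bounded, and converge strongly to $U_h^{-1}$. So weak convergence implies convergence as currents, and weak limits of elements of $\cB(g_n)$ lie in $\cB(h)$. We consider two conditions.
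\begin{itemize}
\item[(C)] If $\|w_n\|_\kappa+\|\db w_n\|_{g_n}$ is bounded, there is a precompact sequence $u_n\in w_n+\cB(g_n)$.
\item[(R$_q$)] Every element of $\cB^q(h)$ is a strong limit of elements of $\cB^q(g_n)$.
\end{itemize}
We write (R) when (R$_q$) holds for all $q$. Three observations will be used.

First, if $h\leq Cg_n$, constant sequences converge strongly by dominated convergence, so (R) holds.

Second, (C) and (R) pass to any degenerating sequence $g_n'$ that is uniformly quasi-isometric to $g_n$. Indeed the endomorphisms $U_{g_n'}U_{g_n}^{-1}$ and their inverses are uniformly bounded and converge a.e.

Third, under (R$_q$) the projections $P_n$ onto $\cB^q(g_n)$ converge strongly to the projection $P$ onto $\cB^q(h)$. Indeed a weak cluster point $y$ of $P_nx$ lies in $\cB^q(h)$, and $x-y\perp\cB^q(h)$ by (R$_q$). So $P_n\to P$ weakly, and for orthogonal projections this implies strong convergence.

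\begin{lemma}\label{step}
Assume \emph{(C)} in degree $q$ and \emph{(R$_q$)}. Then the projections onto $\cH^q(g_n)$ converge in norm to the projection onto $\cH^q(h)$. If $f_n\in\cB^{q+1}(g_n)$ converges weakly to $f$, then $S_{g_n}f_n$ converges strongly to a form $u\perp\cZ^q(h)$ with $\db u=f$.
\end{lemma}
\begin{proof}
For $w_n$ as in (C), the sequence $(1-P_n)w_n$ is precompact and its cluster points are orthogonal to $\cB^q(h)$. Apply this to orthonormal bases of $\cH^q(g_n)$. Their cluster points are orthonormal families in $\cH^q(h)$ with $\dim H^{m,q}(M,E)$ elements, so they are bases. This proves the first claim.

Now take $w_n=S_\kappa f_n$. Removing the harmonic part of $(1-P_n)w_n$ gives $S_{g_n}f_n$. This sequence is therefore precompact. Each cluster point is orthogonal to $\cZ^q(h)$ and solves $\db u=f$, and there is at most one such form.
\end{proof}

\begin{prop}\label{criterion}
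If \emph{(C)} and \emph{(R)} hold, then $\im\db_h=\cB(h)$ and $g_n$ converges spectrally.
\end{prop}
\begin{proof}
By (R) and Lemma \ref{step}, every element of $\cB(h)$ is in $\im\db_h$. If $x_n\to x$ weakly, then $P_nx_n\to Px$ weakly, so $S_{g_n}x_n\to S_hx$ strongly by the lemma. A sequence of operators with this property converges in norm, and its limit is compact \cite[Lemma 2.8]{KS}.
\end{proof}

\begin{rem}
In degree $0$, \emph{(C)} is Rellich's theorem and \emph{(R$_0$)} is trivial. So the argument gives convergence on $(m,0)$-forms for every Hermitian degenerating family with $h\leq\nu g_s$. This recovers the main theorem of \cite{Bei19}. Parabolicity serves only to identify $\Delta_h$ with the absolute extension.
\end{rem}

When there is no lower bound for $g_n$, we shall deduce (R) from the convergence of the eigenvalues.

\begin{prop}\label{recover}
Assume that \emph{(C)} holds, that $\im\db_h=\cB(h)$ and that $S_h$ is compact. If $\lambda_k(g_n)\to\lambda_k(h)$ for all $k$ and $J$, then \emph{(R)} holds.
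\end{prop}
\begin{proof}
Assume (R$_q$) with $q<m$, and take $J=\{q+1\}$. Let $(u_{n,k},f_{n,k})$ be orthonormal eigenpairs of $g_n$ with eigenvalues $\lambda_k(g_n)$. Any subsequence has a further subsequence along which $f_{n,k}\to f_k$ weakly for all $k$. By Lemma \ref{step}, $u_{n,k}\to u_k$ strongly. The $u_k$ are orthonormal and orthogonal to $\cZ^q(h)$, and $\db u_k=\lambda_k(h)^{1/2}f_k$ with $\|f_k\|\leq1$.

By Rayleigh's principle and induction on $k$, $u_k$ is an eigenform with eigenvalue $\lambda_k(h)$ and $\|f_k\|=1$. Hence $f_{n,k}\to f_k$ strongly. The $f_k$ exhaust the spectrum on $\cB^{q+1}(h)$ with multiplicity, so they form a basis of that space. Thus the distance from any $f\in\cB^{q+1}(h)$ to $\cB^{q+1}(g_n)$ tends to zero along a subsequence of every subsequence. This is (R$_{q+1}$).
\end{proof}

\begin{prop}\label{conseq}
Spectral convergence and assertion \emph{(2)} of Th.~\ref{main} imply assertions \emph{(1)} and \emph{(3)}.
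\end{prop}
\begin{proof}
The Green operators $G=SS^*+S^*S$ of the Laplacians converge in norm to the compact operator $G_h$, so their eigenvalues converge. Unit eigenforms $v_n=\lambda_k(g_{s_n})G_{g_{s_n}}v_n$ form a precompact sequence, and so do unit harmonic forms. A diagonal subsequence yields orthonormal eigenforms of $\Delta_h$ that exhaust its spectrum with multiplicity. This proves (1).

The heat operator is the harmonic projection plus $\varphi_t(G)$, where $\varphi_t(x)=e^{-t/x}$ and $\varphi_t(0)=0$. The functions $\varphi_t$, $t\geq t_0$, are uniformly bounded and equicontinuous. So $D=e^{-t\Delta_{g_s}}-e^{-t\Delta_h}$ tends to zero in norm, uniformly in $t\geq t_0$. By (2) and Weyl's inequality, the $k$-th singular value of $D$ is at most $Ce^{-c'k^{1/m}}$, uniformly in $t\geq t_0$ and small $s$. Dominated convergence gives (3).
\end{proof}

\section{Uniform estimates and spectral convergence}
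We work with a class of metrics that covers both the K\"ahler case and Th.~\ref{spaces}.

\begin{defi}
Let $\nu\geq1$. A metric $\omega$ on $M$ is \emph{$\nu$-admissible} if:
\begin{enumerate}
\item $\omega\leq\nu\kappa$;
\item there is a quasi-plurisubharmonic $\psi\leq0$ with $\omega+\ddb\psi\geq\kappa/\nu$ and $\int e^{-\psi/\nu}\dvol_\kappa\leq\nu$;
\item $d\omega$, $\partial\db\omega$, $d\kappa$ and $\partial\db\kappa$ have pointwise $\omega$-norm at most $\nu$, and $i\Theta_E+\nu\omega\otimes\mathrm{Id}$ is Nakano semipositive.
\end{enumerate}
\end{defi}

If $\omega$ is $\nu$-admissible, then $\omega+t\kappa$ is $2\nu$-admissible for $0\leq t\leq1$. In the estimates of this section, $c$ and $C$ are positive constants that depend only on $M,\kappa,E$ and $\nu$. We shall prove three theorems.

\begin{teo}\label{lip}
If all metrics on the segment from $\omega$ to $\omega'$ are $\nu$-admissible, then
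$$|\mu_k(\omega')-\mu_k(\omega)|\leq C\|\omega'-\omega\|_\infty\log(2+\lambda_k(\omega)).$$
\end{teo}

\begin{teo}\label{conv}
A degenerating sequence of $\nu$-admissible metrics satisfies \emph{(C)} and \emph{(R)}.
\end{teo}

\begin{teo}\label{growth}
Let $\kappa$ be K\"ahler and $E$ Nakano semipositive. Then every $\nu$-admissible K\"ahler metric $\omega$ satisfies $\lambda_k(\omega)\geq ck^{1/m}$.
\end{teo}

Fix a $\nu$-admissible metric $\omega$ and a function $\psi$ as in the definition. We have $|\{\psi<-x\}|\leq\nu e^{-x/\nu}$. Let $\rho$ be a measure of mass at most $1$ such that $\rho(W)\leq R|W|^\delta$ for all Borel sets $W$, where $R\geq2$ and $\delta>0$. Integrating the bound $\rho\{\psi<-x\}\leq\min(1,R\nu^\delta e^{-\delta x/\nu})$ gives
\begin{equation}\label{tail}
\int|\psi|^j\,d\rho\leq C_\delta(\log R)^j,\qquad j=1,2,3.
\end{equation}

\begin{prop}\label{hardy1}
Suppose that $\omega\geq t\kappa$ with $0<t\leq1$. If $u$ is smooth and $\db^*u=0$, then
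\begin{align}
\int_W|u|^2&\leq Ct^{-m}|W|^{1/(m+1)}\big(\|u\|^2+\|\db u\|^2\big)\quad\text{for all Borel sets }W,\label{sob}\\
T_\omega(\kappa,u)&\leq C\log(2/t)\big(\|u\|^2+\|\db u\|^2\big).\label{log}
\end{align}
\end{prop}
\begin{proof}
Normalize so that $\|u\|^2+\|\db u\|^2=1$, and let $\gamma=*u$. By \eqref{E}, $\|\db\gamma\|^2\leq C$. On forms of any bidegree $|\cdot|_\kappa\leq C|\cdot|_\omega$, and $\dvol_\kappa\leq t^{-m}\dvol_\omega$. So $\|\gamma\|_\kappa^2+\|\db\gamma\|_\kappa^2\leq Ct^{-m}$. Since $\gamma$ is a section of a fixed holomorphic bundle, the inequalities of G\aa rding and Sobolev give $\|\gamma\|^2_{L^{2+2/m}(\kappa)}\leq Ct^{-m}$. By \eqref{star}, $|u|^2\dvol_\omega\leq C|\gamma|^2_\kappa\dvol_\kappa$, and H\"older's inequality gives \eqref{sob}.

Let $L=\nu(m+1)^2\log(2/t)$ and $\phi=L(e^{\psi/L}-1)$. Then $-L\leq\phi\leq0$, and $\ddb\phi\geq e^{\psi/L}\kappa/\nu-\omega$ by \eqref{chain}. By \eqref{E} and \eqref{id}, $T_\omega(\ddb\phi,u)\leq CL$. Hence the set $\{\psi\geq-L\}$ contributes at most $CL$ to $T_\omega(\kappa,u)$. Its complement $W$ has $|W|\leq\nu t^{(m+1)^2}$. Since $\kappa\leq\omega/t$, it contributes at most $(m/t)\int_W|u|^2$, which is bounded by \eqref{sob}.
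\end{proof}

The function $\log(2/t)$ is integrable at $t=0$. This is what allows us to remove the lower bound on $\omega$.

\begin{prop}\label{approx}
Let $w,\db w\in L^2(\kappa)$. For $0\leq t\leq1$ put $\omega_t=\omega+t\kappa$, and let $u_t$ be the element of $w+\cB(\kappa)$ of least $\omega_t$-norm. Put $\mathcal N=\|u_0\|_\omega^2+\|\db w\|_\omega^2$ and $\delta=\frac1{2(m+1)^2}$. Then, for $0<t\leq1$ and all Borel sets $W$,
\begin{align}
\mathcal N&\leq C\big(\|w\|^2_\kappa+\|\db w\|^2_\omega\big),\label{a1}\\
\|U_\omega u_0-U_{\omega_t}u_t\|_\kappa^2&\leq Ct\log(2/t)\,\mathcal N,\label{a2}\\
\int_W|u_0|_\omega^2\dvol_\omega&\leq C|W|^\delta\mathcal N.\label{a3}
\end{align}
Moreover $\lambda_1(\omega)\geq c$.
\end{prop}
\begin{proof}
By density we may assume that $w$ is smooth. Then $u_t$ is smooth and $\omega_t$-coclosed. Put $b(t)=\|u_t\|^2_{\omega_t}$ and $a=\|\db w\|_\omega^2$. As in Lemma \ref{variation}, $b'(t)=-T_{\omega_t}(\kappa,u_t)$. Since $\|\db u_t\|^2_{\omega_t}\leq a$, inequality \eqref{log} for $\omega_t$ gives
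$$0\leq-b'(t)\leq C\log(2/t)\,(b(t)+a).$$
Integrating, we get $b(0)+a\leq C(b(1)+a)$ and $b(0)-b(t)\leq Ct\log(2/t)\mathcal N$. As $b(1)\leq\|w\|_\kappa^2$, the first inequality proves \eqref{a1}.

The endomorphisms $U_\omega\geq U_{\omega_t}>0$ commute, and $(x-y)^2\leq x^2-y^2$ for $x\geq y\geq0$. Hence
$$\|U_\omega u_0-U_{\omega_t}u_0\|^2_\kappa\leq b(0)-\|u_0\|^2_{\omega_t}.$$
By orthogonality, $\|u_0-u_t\|^2_{\omega_t}=\|u_0\|^2_{\omega_t}-b(t)$. So the left side of \eqref{a2} is at most $2(b(0)-b(t))$, which proves \eqref{a2}.

By \eqref{a2}, and \eqref{sob} applied to $u_t$, the left side of \eqref{a3} is at most $C(t^{1/2}+t^{-m}|W|^{1/(m+1)})\mathcal N$. We may assume that $0<|W|\leq1$, and we take $t=|W|^{2\delta}$.

Finally, let $f$ be exact and take $w=S_\kappa f$ in \eqref{a1}. This gives $\|S_\omega f\|_\omega\leq C\|f\|_\omega$, so $\lambda_1(\omega)\geq c$.
\end{proof}

For eigenforms we can now replace $\log(2/t)$ by a quantity that depends only on the eigenvalue.

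\begin{prop}\label{hardy2}
Let $(u,f)$ be an eigenpair of $\omega$ with eigenvalue $\lambda$, and put $I=\int|\psi|(|u|^2+|f|^2)$. Then
$$\lambda^{-1}\big(T_\omega(\kappa,u)+T_\omega(\kappa,f)\big)\leq C(1+I)\qquad\text{and}\qquad I\leq C\log(2+\lambda).$$
\end{prop}
\begin{proof}
Take $\phi=\psi$ in \eqref{pair}. Since $\psi\leq0$, \eqref{E} gives $\psi\,\cE(v)\leq C|\psi||v|^2$. Together with $\kappa\leq\nu(\omega+\ddb\psi)$ and $\lambda\geq c$, this proves the first inequality.

Put $L=\log(2+\lambda)$. As $u$ is coclosed, \eqref{a3} applies with $w=u_0=u$. So $\int|\psi|^j|u|^2\leq CL^j$ for $j\leq3$, by \eqref{tail}. To pass from $u$ to $f$ we use a weight of Donnelly--Fefferman type \cite{DF}. Let $\chi(x)=L/(L-x)$ for $x\leq0$. Then $0<\chi\leq1$, $0<\chi'\leq2$ and $\chi''=2L/(L-x)^3$. By \eqref{E}, $\int|\cE(f)|\leq\lambda+C$. So \eqref{chain} and \eqref{pair} give
$$\int\chi''(\psi)|\iota_\psi f|^2\leq T_\omega(\ddb\chi(\psi),f)+2m\leq C\lambda .$$
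Since $\psi\in W^{1,1}$, we have $\int\langle\db(\psi u),f\rangle=\int\langle\psi u,\db^*f\rangle$. This means that
$$\int|\psi||f|^2=\int|\psi||u|^2+\lambda^{-1/2}\int\langle u,\iota_\psi f\rangle .$$
By Cauchy--Schwarz, the last term is at most $C\big(L^{-1}\int(L+|\psi|)^3|u|^2\big)^{1/2}\leq CL$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{lip}]
Put $\epsilon=\|\omega'-\omega\|_\infty$ and $\ell(x)=\log(2+1/x)$. Along the segment, Lemma \ref{variation} and Prop.~\ref{hardy2} give $|\dot\mu_k|\leq C\epsilon\,\ell(\mu_k)$. The function $\Psi(x)=x/\ell(x)$ satisfies $0<\Psi'\leq C/\ell$, so $\Psi(\mu_k)$ varies by at most $C\epsilon$. Since $\ell$ is decreasing, $x-y\leq\ell(x)(\Psi(x)-\Psi(y))$ for $x\geq y$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Th.~\ref{conv}]
Let $\omega_n\to h$ be the sequence, and let $w_n$ be as in (C). Subtracting exact forms, we may assume that the $w_n$ are $\kappa$-coclosed. They are then precompact in $L^2(\kappa)$ by G\aa rding's inequality and Rellich's theorem. Let $u_{n,t}$ be given by Prop.~\ref{approx} for $\omega_n$ and $w_n$.

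For fixed $t>0$ the metrics $\omega_n+t\kappa$ are uniformly quasi-isometric to $\kappa$. So they satisfy (R), and the corresponding projections onto exact forms converge strongly. Hence $\{U_{\omega_n+t\kappa}u_{n,t}\}_n$ is precompact. By \eqref{a1} and \eqref{a2}, these sequences converge uniformly to $\{U_{\omega_n}u_{n,0}\}_n$ as $t\to0$. The latter is therefore precompact, which proves (C).

For $f\in\cB(h)$, dominated convergence gives $\lim_{t\to0}\lim_n\|U_{\omega_n+t\kappa}f-U_hf\|_\kappa=0$. By a diagonal argument there is a sequence $t_n\to0$ such that $U_{\omega_n+t_n\kappa}f\to U_hf$ for all $f$ in a countable dense subset of $\cB(h)$. Thus $\omega_n'=\omega_n+t_n\kappa$ satisfies (R). It also satisfies (C), because it is $2\nu$-admissible and tends to $h$ a.e. By Prop.~\ref{criterion}, $\im\db_h=\cB(h)$, $S_h$ is compact and $\mu_k(\omega_n')\to\mu_k(h)>0$. Th.~\ref{lip} gives
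$$|\mu_k(\omega_n)-\mu_k(\omega_n')|\leq Ct_n\log(2+\lambda_k(\omega_n'))\to0 .$$
Now Prop.~\ref{recover} gives (R) for $\omega_n$.
\end{proof}

We turn to Th.~\ref{growth}, and assume its hypotheses in the next two propositions. The idea is to smooth $\omega$ at scale $\sqrt t$, count the eigenvalues of the smoothed metric, and follow them back to $t=0$. Let $\nabla$ be the Levi-Civita connection of $\kappa$, and let $Y$ denote any real tangent vector of $\kappa$-length one.

\begin{prop}\label{smooth}
There is a $C^1$ path $\omega^t$, $0\leq t\leq1$, of $C$-admissible K\"ahler metrics such that $\omega^0=\omega$,
$$\dot\omega^t=2C_0\kappa+\ddb\phi_t\quad\text{with }0\leq\phi_t\leq C,\qquad\text{and}\qquad\pm\nabla_Y\omega^t\leq Ct^{-1/2}\omega^t .$$
\end{prop}
\begin{proof}
Let $H_r=e^{-r\Delta_d}\omega$, where $\Delta_d$ is the Hodge--de Rham Laplacian of $\kappa$. These are real closed $(1,1)$-forms. The K\"ahler identities give $\partial_rH_r=2\ddb\Lambda_\kappa H_r$ and $0\leq\Lambda_\kappa H_r=e^{-r\Delta_d}\Lambda_\kappa\omega\leq m\nu$.

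Let $d(y,z)$ be the distance and $P(y,z)$ the parallel transport from $z$ to a nearby point $y$. Let $\Gamma_r$ be the Gaussian $(4\pi r)^{-m}e^{-d^2/4r}$ multiplied by a fixed nonnegative cutoff equal to $1$ near the diagonal. By \cite[Th.~2.26 and 2.30]{BGV}, for $r\leq2$ the heat kernel equals $\Gamma_r(P+\Phi_0+r\Phi_1+\dots+r^l\Phi_l)$, for a suitable $l$, up to an error $O(r)$ in $C^1$. Here the $\Phi_j$ are smooth and $\Phi_0=O(d^2)$. Also $\nabla_yP=O(d)$. Since $|\omega|_\kappa\leq C$, we obtain
$$H_r=\int\Gamma_r\,P\omega\dvol_\kappa(z)+O(r),\qquad\nabla_YH_r=\int(Y\Gamma_r)\,P\omega\dvol_\kappa(z)+O(r^{1/2}).$$
We have $P\omega\geq0$ because $\kappa$ is K\"ahler, and $|Y\Gamma_r|\leq Cr^{-1/2}\Gamma_{2r}+Cr$ for $r\leq1$. For $r\geq1$ we have $|H_r|+|\nabla H_r|\leq C$. So, for a large constant $C_0$ and all $r>0$, the forms $K_r=H_r+C_0r\kappa$ satisfy
$$r\kappa\leq K_r\leq C(1+r)\kappa,\qquad\pm\nabla_YK_r\leq Cr^{-1/2}K_{2r}.$$

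Define $\omega^t=\int_1^\infty K_{xt}\,2x^{-3}dx$. A change of variable gives $\int_1^\infty K_{2xt}\,2x^{-3}dx\leq4\omega^t$, which proves the gradient bound. The formula for $\dot\omega^t$ holds with $\phi_t=4\int_1^\infty\Lambda_\kappa H_{xt}\,x^{-2}dx$. Finally $\omega^t\leq C\kappa$, and $\omega^t$ is admissible with the function $\psi_t=\psi-\int_0^t\phi_x\,dx$.
\end{proof}

\begin{prop}\label{density}
Let $0<t\leq1$. Let $v_1,\dots,v_n$ be smooth forms that are orthonormal and satisfy $Q(v_j)\leq1/t$ for the metric $\omega^t$. Then $n\leq C_1t^{-m}$, and for all Borel sets $W$
$$\sum_j\int_W|v_j|^2_{\omega^t}\dvol_{\omega^t}\leq C(t^{-m}+n)|W|^{1/(m+1)}.$$
\end{prop}
\begin{proof}
Let $V$ be the positive $\kappa$-self-adjoint endomorphism of $\Lambda^{\bullet,0}$ with $|V\gamma|_\kappa^2\dvol_\kappa=|\gamma|^2_{\omega^t}\dvol_{\omega^t}$. By \eqref{star} and Prop.~\ref{smooth}, $\pm\nabla_Y(V^2)\leq Ct^{-1/2}V^2$. In an orthonormal eigenbasis of $V$ at a point, with eigenvalues $b_i$, this gives
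$$|(\nabla_YV)_{ij}|=\frac{|(\nabla_Y(V^2))_{ij}|}{b_i+b_j}\leq Ct^{-1/2}\frac{b_ib_j}{b_i+b_j}.$$
So $|(\nabla V)V^{-1}|\leq Ct^{-1/2}$. Put $\beta_j=V{*v_j}$, with the star of $\omega^t$. These sections of $\Lambda^{\bullet,0}\otimes E$ are $\kappa$-orthonormal. By \eqref{E} and $\omega^t\leq C\kappa$, they satisfy $\|\db\beta_j\|^2_\kappa\leq C/t$.

We split them into low and high frequencies, as in Rumin's proof of the Lieb--Thirring inequality \cite{Rum}. For $R\geq1$ let $\Pi$ be the spectral projection of $\db^*_\kappa\db$ on this bundle for the interval $[0,R]$. Bessel's inequality and the diagonal bound for the heat kernel at time $1/R$ give $\sum_j|\Pi\beta_j|^2\leq CR^m$ pointwise. Also $\|(1-\Pi)\beta_j\|^2\leq C/(tR)$. Hence
$$\sum_j\int_W|\beta_j|_\kappa^2\dvol_\kappa\leq CR^m|W|+\frac{Cn}{tR}.$$
The choice $W=M$, $R=2C/t$ proves the first claim. For the second we may assume that $0<|W|\leq1$, and we take $R=t^{-1}|W|^{-1/(m+1)}$.
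\end{proof}

\begin{proof}[Proof of Th.~\ref{growth}]
Let $N\geq C_1$ be an integer and let $r=(C_1/N)^{1/m}$. For $0\leq t\leq r$ put
$$\Sigma(t)=\frac1N\sum_{k=N+1}^{2N}\max\{\mu_k(\omega^t),r\}.$$
By Prop.~\ref{density}, $\mu_k(\omega^r)<r$ for $k>N$, so $\Sigma(r)=r$.

For almost every $t$, only the indices with $\mu_k(\omega^t)>r$ contribute to $\Sigma'(t)$. For these, Lemma \ref{variation}, \eqref{osc} and the first inequality of Prop.~\ref{hardy2} give
$$|\dot\mu_k|\leq C+C\int|\psi_t|\,(|u_k|^2+|f_k|^2)\dvol_{\omega^t}.$$
Moreover $Q(u_k)=Q(f_k)<1/r\leq1/t$. Let $\rho$ be the measure $\frac1N\sum|u_k|^2\dvol_{\omega^t}$, summed over these indices, or the same with $f_k$. Prop.~\ref{density} gives $\rho(W)\leq C(r/t)^m|W|^{1/(m+1)}$. So $|\Sigma'(t)|\leq C\log(2r/t)$ by \eqref{tail}. Integrating over $(0,r)$, we get
$$\mu_{2N}(\omega)\leq\Sigma(0)\leq Cr\leq CN^{-1/m}.$$
The remaining small values of $k$ are covered by $\lambda_1(\omega)\geq c$.
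\end{proof}

It remains to check that K\"ahler metrics are admissible.

\begin{lemma}\label{kahler}
Let $\kappa$ be K\"ahler and $E$ Nakano semipositive. For every $\nu_0>0$ there is $\nu$ such that all K\"ahler metrics with $\omega\leq\nu_0\kappa$ and $\int_M\omega^m\geq1/\nu_0$ are $\nu$-admissible.
\end{lemma}
\begin{proof}
Only condition 2 needs proof. The classes of these metrics lie in a compact set of nef classes of positive volume. By Demailly and P\u aun \cite[Th.~0.5]{DP}, each nef class of positive volume contains a K\"ahler current. By compactness there is $a>0$ such that all the classes $[\omega]-a[\kappa]$ contain positive currents. The $\partial\db$-lemma gives $\psi$ with $\sup\psi=0$ and $\omega+\ddb\psi\geq a\kappa$. In particular $\ddb\psi\geq-\nu_0\kappa$. By the uniform integrability theorem of H\"ormander and Tian \cite[Prop.~2.1]{Tian}, there is $\alpha>0$ such that $\int e^{-\alpha\psi}\dvol_\kappa$ is bounded over all $\psi$ with $\sup\psi=0$ and $\ddb\psi\geq-\nu_0\kappa$.
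\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Let $\omega_s$ be the K\"ahler family. Its volumes have a positive limit by dominated convergence, so for small $s$ it is admissible with a uniform constant. By Th.~\ref{conv}, (C) and (R) hold along every sequence $s_n\to0$, and Th.~\ref{growth} gives (2) for $\omega_s$. These properties pass to $g_s$. Now apply Prop.~\ref{criterion} and Prop.~\ref{conseq}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{rate}]
Part (1) follows from Lemma \ref{variation} and \eqref{osc}, applied to $\omega+t\,\ddb\phi$.

For (2), if $\|\eta\|_\infty$ is small, the K\"ahler metrics $h+x\eta+t\kappa$ with $0\leq x\leq1$ and $0<t\leq1$ have volume bounded below. By Lemma \ref{kahler} they are uniformly admissible. Part (1) and Th.~\ref{lip} give
$$|\mu_k(g+t\kappa)-\mu_k(h+t\kappa)|\leq2\osc\phi+C\|\eta\|_\infty\log(2+\lambda_k(h+t\kappa)).$$
Let $t\to0$ and use Th.~\ref{main}. Finally $\lambda_k(h)\leq C_hk^{1/m}$, by the min-max principle applied to forms supported in a ball in $A$.
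\end{proof}

\section{Examples and applications}
We first treat Hermitian complex spaces. A metric on $X$, or on a bundle over $X$, is understood to extend smoothly to the ambient space of local embeddings of $X$. The set $A\subset M$ lying over $\mathrm{reg}(X)$ is the complement of a proper analytic subset, so it is parabolic, and $\Delta_h$ is the absolute Laplacian.

\begin{proof}[Proof of Th.~\ref{spaces}]
We start by choosing the reference metric. The conclusions do not depend on this choice, since neither strong convergence nor the conditions (C) and (R) do. As $\pi$ is a composition of blow-ups, there is an effective divisor $D$ on $M$ such that $\mathcal O(-D)$ is $\pi$-ample. So $\mathcal O(-D)$ has metrics of positive curvature over small open subsets of $X$. Glue their weights with a partition of unity pulled back from $X$. The first derivatives and the Levi forms of the cutoffs vanish on $\ker h$, so the resulting curvature form $\theta$ is positive on $\ker h$. By compactness, $\kappa=ah+\theta$ is positive for a large constant $a$.

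Let $\sigma$ be a section of $\mathcal O(D)$ defining $D$, with $|\sigma|\leq1$, and put $\psi=a^{-1}\log|\sigma|^2$. By the Poincar\'e--Lelong formula, $h+\ddb\psi\geq\kappa/a$. The function $e^{-\psi/\nu}$ is integrable for large $\nu$. The forms $dh$, $\partial\db h$ and $\Theta_E$ are locally pulled back from the ambient space, so their $h$-norms are bounded on $A$. Also $d\kappa=a\,dh$. Hence the metrics $\omega_s=h+s\kappa$, $0<s\leq1$, are uniformly admissible. They are uniformly quasi-isometric to $g_s$. By Th.~\ref{conv} and Prop.~\ref{criterion}, $g_s$ converges spectrally.

By Prop.~\ref{conseq}, it remains to prove that $\lambda_k(\omega_s)\geq ck^{1/m}$. Cover $M$ by finitely many open sets $M_\alpha$ on which $h$ is comparable to $i\sum_ldw^\alpha_l\wedge d\bar w^\alpha_l$, for finitely many holomorphic functions $w^\alpha_l$. Choose $\chi_\alpha\in C_c^\infty(M_\alpha)$ with $\sum\chi_\alpha^2=1$. Expanding the power in \eqref{star}, we find that for $(m-q,0)$-forms $\gamma$ on $M_\alpha$, uniformly in $s$,
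\begin{equation}\label{embed}
|\gamma|^2_{\omega_s}\dvol_{\omega_s}\asymp\sum_{|I|\leq q}s^{q-|I|}\,|dw_I^\alpha\wedge\gamma|_\kappa^2\dvol_\kappa .
\end{equation}
For $v$ of degree $q$ let $\gamma=*v$, with the star of $\omega_s$, and put
$$\beta(v)=\big(s^{(q-|I|)/2}\chi_\alpha\,dw^\alpha_I\wedge\gamma\big)_{\alpha,I}.$$
This is a section of a Hermitian holomorphic bundle that does not depend on $s$. Apply \eqref{embed} to $\gamma$ and to its antiholomorphic derivatives along $\kappa$-unit vectors. With \eqref{E} we obtain
$$\|\beta(v)\|^2_\kappa\geq c\|v\|_{\omega_s}^2,\qquad\|\db\beta(v)\|_\kappa^2\leq C\big(Q(v)+\|v\|_{\omega_s}^2\big).$$
The min-max principle and Weyl's law for the fixed bundle give $\lambda_k(\omega_s)\geq ck^{1/m}-C$. We conclude with the bound $\lambda_1(\omega_s)\geq c$ of Prop.~\ref{approx}.
\end{proof}

For the metric $\kappa$ of this proof, Th.~\ref{lip} also gives the rate $|\mu_k(h+s\kappa)-\mu_k(h)|\leq Cs\log(k+1)$.

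We end with the two examples, in which $E$ is trivial. The first satisfies the hypotheses of \cite[Prop.~4.1]{Bei19}, and hence those of the main theorem of that paper.

\begin{prop}\label{counter}
Let $m\geq2$ and $1\leq q\leq m-1$. There are a projective variety $X$, a resolution $\pi:M\to X$, and Hermitian metrics $g_s\geq h=\pi^*\omega_{FS}$, smooth on $M\times[0,1]$ with $g_0=h$, such that the first positive eigenvalue of $g_s$ tends to zero in bidegrees $(m,q)$ and $(m,q+1)$. In these bidegrees the eigenvalues do not converge to those of $\Delta_h$.
\end{prop}
\begin{proof}
Let $j$ be a large integer and let $N=5j+1$. Let $X$ be the $m$-th power of the cuspidal curve parametrized by $z\mapsto[1:z^{N+1}:z^{N+2}]$, with the Segre embedding. Let $M=(\mathbb{CP}^1)^m$, with a K\"ahler metric $\kappa$. Then $h$ is positive outside $\{z_1\cdots z_m=0\}$, and $h\leq C|z|^{2N}\kappa$ near the origin. Write $z=(z',z'')\in\mathbb C^{q+1}\times\mathbb C^{m-q-1}$. Choose a smooth function $P\geq0$ on $M\times[0,1]$ that equals $(|z'|^2-s^2)^2+|z''|^4$ for $|z|\leq1$, and put
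$$g_s=h+(sP^j+s^{2N})\kappa .$$

Let $s$ be small and let $w=z/s$. Let $\Omega(w')$ be the Bochner--Martinelli form. It is a closed $(q+1,q)$-form on $\mathbb C^{q+1}\setminus\{0\}$ with integral $1$ over each sphere centred at $0$. Fix $\chi\in C_c^\infty(\{w'\neq0\})$ equal to $1$ near $\{|w'|=1,\ w''=0\}$. Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and $b\in C_c^\infty(\mathbb C^{m-q-1})$ with nonzero integral. Define
$$u=\chi(w)\,\Omega(w')\wedge dw'',\qquad f=\db u,\qquad\xi=\db\Big[\vartheta\Big(\frac{|w'|^2-1}{s^3}\Big)\Big]\wedge b(w''/s^3)\,d(\bar w''/s^3).$$
Here $dw''$ and $d(\bar w''/s^3)$ are top exterior products, and the factors involving $w''$ are omitted if $q=m-1$.

The $(0,m-q)$-form $\xi$ is $\db$-closed, and $\int u\wedge\xi=c_0\neq0$ does not depend on $s$. Since $H^{m,q}(M)=0$, we also have $\int S_{g_s}f\wedge\xi=c_0$. The explicit formulas give $\|f\|_\kappa^2\|\xi\|_\kappa^2\leq Cs^{-a}$, with $a$ depending only on $m$.

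On the support of $f$ we have $P\geq cs^4$, so $g_s\geq cs^{4j+1}\kappa$ there. On the support of $\xi$ we have $P\leq Cs^{10}$, so $g_s\leq Cs^{10j}\kappa$ there. By \eqref{U} and Cauchy--Schwarz,
$$\|f\|_{g_s}^2\leq Cs^{-(4j+1)(q+1)}\|f\|^2_\kappa,\qquad\|S_{g_s}f\|^2_{g_s}\geq cs^{-10jq}\|\xi\|_\kappa^{-2}.$$
The first eigenvalue on $\cB^{q+1}(g_s)$ is therefore at most $Cs^{j(6q-4)-q-1-a}$. This tends to zero if $j$ is large.

By Th.~\ref{main} applied to $h+s\kappa$, the operator $\Delta_h$ has discrete spectrum, and in each degree its kernel has the same dimension as that of $\Delta_{g_s}$. So the eigenvalues fail to converge, whether or not the zero eigenvalues are counted.
\end{proof}

\begin{prop}\label{interior}
For $m\geq2$ there is a degenerating K\"ahler family $h+s\kappa$ whose eigenvalues on $(p,q)$-forms, zero eigenvalues included, do not converge to those of the absolute Laplacian of $(A,h)$ for any $0<p,q<m$.
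\end{prop}
\begin{proof}
Let $X$ be a product of $m$ elliptic curves with a flat metric, and let $Z\subset X$ be a subtorus of codimension two. Let $M$ be the blow-up of $X$ along $Z$, and let $h$ be the pull-back of the flat metric. Then $(A,h)$ is isometric to $X\setminus Z$, which is parabolic. By the cutoff argument of Section 1, its absolute Laplacian is the Laplacian of $X$, whose kernel has dimension $h^{p,q}(X)$. For $s>0$ the kernel has dimension $h^{p,q}(M)=h^{p,q}(X)+h^{p-1,q-1}(Z)$, which is larger.
\end{proof}

\end{document}
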